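\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\mb}{{\mathcal M}_\beta}
\newcommand{\K}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Wolff's Ideal Problem]
{Wolff's Ideal Problem for Multipliers\\ of the Drury-Arveson Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h,f_1,\dots,f_m$ be multipliers of the Drury-Arveson space on the unit ball of
$\C^n$ with $|h|^2\le\sum|f_l|^2$. We show that $h^{2n+1}$ lies in the ideal generated
by $f_1,\dots,f_m$. This extends Wolff's ideal theorem to all dimensions. It follows from
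a division theorem that holds on every Hardy-Sobolev space of nonnegative order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\bn$ is the open unit ball of $\C^n$, $H^2$ is its Hardy space, and
$R=\sum z_j\,\partial/\partial z_j$ is the radial derivative. For real $\beta$, the
Hardy-Sobolev space $H^2_\beta$ is formed by the holomorphic functions $u$ whose
homogeneous expansion $u=\sum u_k$ satisfies
$$\|u\|_\beta^2=|u(0)|^2+\sum_{k=1}^\infty k^{2\beta}\|u_k\|^2_{H^2}<\infty.$$
We write $\mb$ for its algebra of pointwise multipliers, with the operator norm. Up to
equivalent norms, $\beta=(n-1)/2$ gives the Drury-Arveson space and $\beta=n/2$ gives
the Dirichlet space.

For $F=(f_1,\dots,f_m)$ with $f_l\in\mb$, put $|F|^2=\sum|f_l|^2$. Each member $h$ of the
ideal generated by the $f_l$ satisfies $|h|\le C|F|$, and the converse is false. The ideal
problem asks whether this inequality forces a fixed power of $h$ into the ideal. For
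$H^\infty$ of the disk, Wolff showed that the third power suffices (see \cite{G}), and Treil
\cite{T} showed that the second does not. We solve the problem for the Drury-Arveson
space.

\begin{thma}
Suppose $h,f_1,\dots,f_m$ are multipliers of the Drury-Arveson space on $\bn$ and
$|h|\le|F|$ on $\bn$. Then there are multipliers $g_1,\dots,g_m$ such that
$$f_1g_1+\cdots+f_mg_m=h^{2n+1}.$$
\end{thma}

The exponent does not depend on $m$, and for $n=1$ it is Wolff's. It has to grow
linearly with the dimension, since no exponent below $n$ works. For $n\ge2$, Theorem A
is a case of the next result.

\begin{thmb}
Suppose $\beta\ge0$ and $p$ is an integer with
\begin{equation}
p\ge\max(4,2n+1),\qquad p>\beta+1+3n/2.
\label{p}
\end{equation}
If $h,f_1,\dots,f_m\in\mb$ and $|h|\le|F|$, then
$$h^pH^2_\beta\subset f_1H^2_\beta+\cdots+f_mH^2_\beta.$$
If also $\beta\ge(n-1)/2$, then $h^p\in f_1\mb+\cdots+f_m\mb$.
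\end{thmb}

\begin{thmc}
Suppose $\beta\ge(n-1)/2$.
\begin{enumerate}
\item[(a)] The radical of the ideal generated by $f_1,\dots,f_m\in\mb$ consists of those
$h\in\mb$ for which $|h|^M\le C|F|$ for some positive $M$ and $C$.
\item[(b)] If $u_0,\dots,u_m\in H^2_\beta$, if $u_0$ is cyclic, and if
$|u_0|^2\le|u_1|^2+\cdots+|u_m|^2$, then $u_1\mb+\cdots+u_m\mb$ is dense in $H^2_\beta$.
\end{enumerate}
\end{thmc}

Several cases of the problem have been studied before. When $h$ is a nonzero constant it
is the corona problem, solved for the Drury-Arveson space by Costea, Sawyer, and Wick
\cite{CSW}; see also \cite{OF}. When in addition $m=1$, Cao, He, and Zhu \cite{CHZ} gave an
elementary solution on all the spaces $H^2_\beta$. A single generator with an arbitrary
$h$ was treated in \cite{APRSS}, with applications to cyclicity. On the disk, Banjade and
Trent \cite{BT1} proved Wolff's theorem for multipliers of the Dirichlet space, and they
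considered weighted Dirichlet spaces in \cite{BT2}. For division in Bergman and Hardy
spaces of several variables, see \cite{Sk, AC, X}. To our knowledge, when $n\ge2$ no
exponent was known to work for arbitrary finitely generated ideals of Drury-Arveson
multipliers.

There are two difficulties. The norm involves about $\beta$ derivatives, and these fall on
quotients such as $h^p\bar f_l/|F|^2$, whose denominator may vanish. Here we use the main
idea of \cite{CHZ}: a high derivative of a quotient is a bounded combination of derivatives
of products with multipliers. The second difficulty is that the Koszul complex, used as in
\cite{H}, produces nonholomorphic functions, and we must multiply these by $F$. We
control their derivatives pointwise by a family of majorants that is stable under both
multiplication by $F$ and a solution operator for $\db$. A single term escapes this
scheme. We split it into an antiholomorphic paraproduct and a quadratic error, a step that
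plays the part of Wolff's integration by parts. The corona theorem is not used.

\section{Some estimates for $H^2_\beta$}

Fix $\beta\ge0$ and put $a=n-2\beta$ and $B=4n$. A half-integer will mean any integer
multiple of $1/2$. Let $L$ be the least half-integer greater than $\beta$, and let $N$ be the
least integer greater than $\beta$. Choose $\kappa$ and $\eta$ with
\begin{equation}
\beta<\kappa<L,\qquad 0<\eta<\min\{\kappa,\ 1/8,\ (1-\kappa/L)/2\}.
\label{eta}
\end{equation}
Constants implied by $\lesssim$ and $\approx$ depend only on $n,\beta,m,p$ and these
choices.

Let $\rho(z)=1-|z|^2$ and $\lambda=\lambda(z,w)=|1-\langle z,w\rangle|$, and let $d\tau$ be
$\rho^{-n-1}$ times volume measure. Integrals are over $\bn$ unless indicated, and
$$\|c\|^2=\int|c|^2\rho^a\,d\tau.$$
We recall from \cite{R, Z} that
\begin{equation}
\rho(z)\le2\lambda,\qquad|z-w|^2\le2\lambda,\qquad
\lambda(z,w)\le2\lambda(z,\zeta)+2\lambda(\zeta,w).
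\label{tri}
\end{equation}
The pseudo-hyperbolic distance $\delta=\delta(z,w)$ is given by
$1-\delta^2=\rho(z)\rho(w)/\lambda^2$. If $\delta^2\le1/2$, then
$\rho(z)\approx\rho(w)\approx\lambda$.

Let $Q(w,r)=\{z\in\bn:\lambda(z,w)<r\}$. For a positive measure $\mu$, let $\|\mu\|_b$ be the
supremum of $r^{-b}\mu(Q(w,r))$ over $w\in\bn$ and $0<r\le2$. We say that $\mu$ has
\emph{growth} $b$ if $\|\mu\|_b\lesssim1$. For example, $\rho^b\,d\tau$ has growth $b$ when
$b>n$. If $\mu$ has growth $b$ and $t\ge0$, summation over dyadic shells gives
\begin{equation}
\begin{aligned}
\int_{\bn\setminus Q(w,r)}\lambda(z,w)^{-t}\,d\mu(z)&\lesssim r^{b-t}\qquad(t>b),\\
\int_{Q(w,r)}\lambda(z,w)^{-t}\,d\mu(z)&\lesssim r^{b-t}\qquad(t<b).
\end{aligned}
\label{shell}
\end{equation}
The first integral is over the whole ball when $r=\rho(w)/2$.

Define
$$P_{s,t}(z,w)=\frac{\rho(z)^s\rho(w)^t}{\lambda(z,w)^{s+t}},\qquad
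E_sc(z)=\left(\int P_{s,n}(z,w)^2|c(w)|^2\,d\tau(w)\right)^{1/2}.$$
Kernels are integrated in the second variable unless we say otherwise. By (\ref{tri}) and
(\ref{shell}), $P_{s,t}\lesssim P_{s',t'}$ when $s\ge s'$ and $t\ge t'$, and
\begin{equation}
\int P_{s,t}\,d\tau\lesssim1\qquad(s>0,\ t>n).
\label{one}
\end{equation}
Call a function $c\ge0$ \emph{$s$-regular} if $P_{s,2n}(z,w)c(w)\lesssim c(z)$ for all $z$ and
$w$. In that case $c(z)\approx c(w)$ whenever $\delta^2\le1/2$.

\begin{lem}
Suppose $0<s<s'$ and $c\ge0$.
\begin{enumerate}
\item[(a)] $P_{s,n}(z,w)E_sc(w)\lesssim E_sc(z)$.
\item[(b)] $\int P_{s',t}\,c\,d\tau\lesssim E_sc$ for $t\ge2n$.
\item[(c)] If $c$ is $s$-regular, then $\int P_{s',B}\,c\,d\tau\lesssim c$.
\end{enumerate}
\label{reg}
\end{lem}

\begin{proof}
By (\ref{tri}) we have $\rho(w)\lambda(z,\zeta)\lesssim\lambda(z,w)\lambda(w,\zeta)$. Hence
$$P_{s,n}(z,w)P_{s,n}(w,\zeta)\lesssim P_{s,n}(z,\zeta),$$
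which gives (a). For (b), write $P_{s',t}=P_{s,n}P_{s'-s,t-n}$ and use the Cauchy-Schwarz
inequality with (\ref{one}). For (c), write $P_{s',B}=P_{s,2n}P_{s'-s,2n}$ and use (\ref{one}).
\end{proof}

\begin{lem}
Suppose $s>0$ and $\rho^{2s}\mu$ has growth $a+2s$.
\begin{enumerate}
\item[(a)] $\int(E_sc)^2\,d\mu\lesssim\|c\|^2$ for every $c$.
\item[(b)] If $0\le c\lesssim1$ and $c^2\rho^a\,d\tau$ has growth $a$, then $(E_sc)^2\mu$
has growth $a$.
\end{enumerate}
\label{meas}
\end{lem}

\begin{proof}
Since $2n>a$, (\ref{shell}) gives $\int P_{s,n}(z,w)^2\,d\mu(z)\lesssim\rho(w)^a$. This
proves (a).

For (b), fix $Q=Q(w,r)$ and write $c=c_1+c_2$, where $c_1$ is the restriction of $c$ to
$Q(w,4r)$. By (a), $\int(E_sc_1)^2\,d\mu\lesssim r^a$. If $z\in Q$ and
$\zeta\notin Q(w,4r)$, then $\lambda(z,\zeta)\ge\lambda(w,\zeta)/4$. So (\ref{shell}) gives
$(E_sc_2)^2\lesssim\rho^{2s}r^{-2s}$ on $Q$, and therefore
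$\int_Q(E_sc_2)^2\,d\mu\lesssim r^a$.
\end{proof}

The lemma applies with every $s>0$ when $\mu$ has growth $a$, because $\rho\le2r$ on
$Q(w,r)$. It also applies to $\mu=\rho^a\,d\tau$ with $s=\kappa$, because $a+2\kappa>n$.
In particular,
\begin{equation}
\|E_\kappa c\|\lesssim\|c\|.
\label{Ek}
\end{equation}

Differential forms are always measured in the Bergman metric, normalized so that
$|\sum c_j\,dz_j|^2=\rho\,(|c|^2-|\sum c_jz_j|^2)$. At the point $z$ we have
\begin{equation}
|dz_j|\le\rho(z)^{1/2},\qquad|\partial\rho|\le\rho(z),\qquad
|\bar w\cdot dz|\lesssim(\rho(z)\lambda)^{1/2},
\label{berg}
\end{equation}
where $\bar w\cdot dz=\sum\bar w_j\,dz_j$. For holomorphic $u$ and integers $j\ge0$, put
$$\nabla_ju=\rho^j|R^ju|,\qquad\nabla_{j+1/2}u=\rho^j|\partial R^ju|,\qquad
Ju=\rho^N\sum_{j=0}^N|R^ju|.$$
The description of $H^2_\beta$ by weighted Bergman norms (see
\cite[Proposition 2]{CHZ}, or use homogeneous expansions) gives
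\begin{equation}
\|u\|_\beta\approx\|Ju\|\approx|u(0)|+\|\rho^NR^Nu\|,\qquad
\|u\|_{\beta-N}\approx\|\rho^Nu\|.
\label{norm}
\end{equation}
Finally, let $k_w(z)=\rho(w)^B(1-\langle z,w\rangle)^{-B}$.

\begin{prop}
\begin{enumerate}
\item[(a)] There is a polynomial $\mathcal R$ in $R$, of degree $N$, such that every $u$
holomorphic near $\overline{\bn}$ satisfies
$$u=\int\rho(w)^N\mathcal Ru(w)\,k_w\,d\tau(w).$$
\item[(b)] For such $u$, for half-integers $t\le N+1/2$, and for $0<s<t$, we have
$\nabla_tu\lesssim E_s(Ju)$.
\item[(c)] $\|\int c(w)k_w\,d\tau(w)\|_\beta\lesssim\|c\|$ and
$\|k_w\|_\beta^2\lesssim\rho(w)^a$.
\end{enumerate}
\label{rep}
\end{prop}

\begin{proof}
The operator $\mathcal R_0=\prod_{j=0}^{N-1}(R+B+j)$ is injective, and it maps
$(1-\langle z,w\rangle)^{-B}$ to a multiple of $(1-\langle z,w\rangle)^{-B-N}$. The latter is
a multiple of the Bergman kernel for $\rho^{B+N}d\tau$. Reproducing $\mathcal R_0u$ with
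this kernel proves (a), with $\mathcal R$ a multiple of $\mathcal R_0$.

Differentiation and (\ref{berg}) give $\nabla_tk_w(z)\lesssim P_{t,B}(z,w)$ and
$Jk_w(z)\lesssim P_{N,B}(z,w)$. Now (b) follows from (a) and Lemma~\ref{reg}(b). The first
estimate in (c) follows from Lemma~\ref{reg}(b), (\ref{Ek}), and (\ref{norm}). The second
follows from (\ref{shell}) and (\ref{norm}).
\end{proof}

\section{Multipliers and their majorants}

The first lemma is known; see \cite{OF}. We include a proof by commutators.

\begin{lem}
Suppose $\psi\in\mb$ has norm at most $1$. Then $J\psi\lesssim1$,
$$\|u\,J\psi\|\lesssim\|u\|_\beta\qquad(u\in H^2_\beta),$$
and $(J\psi)^2\rho^a\,d\tau$ has growth $a$.
\label{carl}
\end{lem}

\begin{proof}
We have $|\psi|\le1$, so $J\psi\lesssim1$ by Cauchy's estimates. Also, $\psi$ multiplies
$H^2_\gamma$ for $\gamma\le0$, since these are Hardy and Bergman spaces. By interpolation
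it multiplies $H^2_\gamma$ for every $\gamma\le\beta$. Iterating
$RM_\psi-M_\psi R=M_{R\psi}$, we get
$$uR^j\psi=\sum_{l=0}^j(-1)^l\binom jlR^{j-l}(\psi R^lu).$$
Thus $\|uR^j\psi\|_{\beta-N}\lesssim\|u\|_\beta$ for $j\le N$, and (\ref{norm}) gives the
second assertion.

Given $Q(w,r)$ with $r\le2$, let $w'=(1-r/2)w$. Then $\rho(w')\ge r/2$, and
$\lambda(z,w')\le3r/2$ on $Q(w,r)$. So if this set is not empty, then $\rho(w')\approx r$
and $|k_{w'}|\gtrsim1$ on it. Take $u=k_{w'}$ and use Proposition~\ref{rep}(c).
\end{proof}

Until the proof of Theorem~\ref{div} we work under the following assumptions. The
components of $\varphi=(h,f_1,\dots,f_m)$ are multipliers of norm at most $1$, they and the
function $u\ne0$ are holomorphic near $\overline{\bn}$, and
$$|h|\le|F|,\qquad|F|>0\qquad\hbox{on }\overline{\bn}.$$
No estimate will depend on the minimum of $|F|$.

Let $\PP$ be the set of monomials of degree at most $N$ in the components of $\varphi$,
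including $1$. Put
$$x=\sum_{\psi\in\PP}J(\psi u),\qquad y=\sum_{\psi\in\PP}J\psi,$$
$$X=E_\eta x,\qquad Y=E_\eta y,\qquad Z=E_\kappa y.$$
Then $\|x\|\lesssim\|u\|_\beta$, $\rho^N\le y\lesssim1$, $Y+Z\lesssim1$, and $y^2\rho^a\,d\tau$
has growth $a$. For real $t$, let $\hat t$ be the point of $[0,1]$ nearest to $t/L$, and define
$$W_t=XZ^{\hat t}+X^{1-\hat t}(E_\kappa x)^{\hat t}.$$
The function $W_t$ will bound derivatives of order $t$. Our assumptions make $x$, $X$, and
$W_t$ bounded, a fact that we use only to justify integral formulas.

\begin{lem}
\begin{enumerate}
\item[(a)] $W_0=2X$, $W_t\lesssim W_{t'}$ for $t\ge t'$, and $Z^{\hat s}W_t\lesssim W_{s+t}$
for $s\ge0$.
\item[(b)] $W_t$ is $(\eta+\kappa\hat t)$-regular, and $XY$ is $2\eta$-regular.
\item[(c)] $\|W_L\|+\|yX\|\lesssim\|u\|_\beta$.
\item[(d)] For $\psi\in\PP$ and half-integers $0<t\le N+1/2$,
$$\nabla_t\psi\lesssim Z^{\hat t},\qquad\nabla_{1/2}\psi\lesssim Y,\qquad
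\nabla_t(\psi u)+|u|\nabla_t\psi\lesssim W_t.$$
\end{enumerate}
\label{maj}
\end{lem}

\begin{proof}
We have $W_t\approx X(Z+E_\kappa x/X)^{\hat t}$, and the expression in parentheses is
$\lesssim1$ because $\eta<\kappa$. Since $\widehat{s+t}\le\hat s+\hat t$, we obtain (a).
Part (b) follows from Lemma~\ref{reg}(a).

By Lemma~\ref{meas}(b), the measure $Z^2\rho^a\,d\tau$ has growth $a$. Hence
$\|ZX\|+\|yX\|\lesssim\|x\|$ by Lemma~\ref{meas}(a). Together with (\ref{Ek}), this gives (c).

For (d), let $s=(1-\hat t)\eta+\hat t\kappa$. By (\ref{eta}),
\begin{equation}
\eta+\kappa t/L<t\qquad(t\ge1/2),
\label{slack}
\end{equation}
so $s<t$. H\"older's inequality gives
$E_sc\le(E_\eta c)^{1-\hat t}(E_\kappa c)^{\hat t}$. By Proposition~\ref{rep}(b) it follows
that $\nabla_t\psi\lesssim Z^{\hat t}$ and $\nabla_t(\psi u)\lesssim W_t$. The same
proposition gives $\nabla_{1/2}\psi\lesssim Y$. Finally, by Leibniz's rule,
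$$|u|\nabla_t\psi\lesssim\nabla_t(\psi u)+\sum_{0<t'\le t}\nabla_{t'}u\,\nabla_{t-t'}\psi,$$
where $t'$ runs over half-integers. By (a), each term on the right is $\lesssim W_t$.
\end{proof}

We also need a bound for the positive operator
$$Tc=\int P_{0,B}\,c\,d\tau,$$
whose kernel does not decay as $z$ tends to the boundary. The pointwise inequality
(\ref{quad}) below is a standard device in the theory of trace inequalities; compare \cite{VW}.

\begin{prop}
$\|y\,T(XY)\|\lesssim\|u\|_\beta$.
\label{trace}
\end{prop}

\begin{proof}
Let $c$ be bounded and compactly supported, with $0\le c\le XY$. Then $Tc$ is bounded, so
$$\Lambda=\sup\left\{\int(Tc)^2\,d\mu:\|\mu\|_a\le1\right\}$$
is finite. It is enough to show that $\Lambda\lesssim\|x\|^2$. We may then let $c$ increase to
$XY$ and take for $\mu$ a multiple of $y^2\rho^a\,d\tau$.

If $\lambda(z,w)\le\lambda(z,w')$, then $\lambda(w,w')\le4\lambda(z,w')$, and so
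$P_{0,B}(z,w')\lesssim P_{0,B}(w,w')$. Writing $(Tc)^2$ as a symmetric double integral, we
obtain
\begin{equation}
(Tc)^2\lesssim T(c\,Tc).
\label{quad}
\end{equation}
Fix $\mu$ with $\|\mu\|_a\le1$, and define
$$d\tilde\mu(w)=\left(\int P_{0,B}(z,w)\,d\mu(z)\right)d\tau(w).$$
We claim that $\rho^{2\eta}\tilde\mu$ has growth $a+2\eta$. Consider
$$I(z)=\int_{Q(w_0,r)}\rho(w)^{2\eta+B}\lambda(z,w)^{-B}\,d\tau(w).$$
If $z\in Q(w_0,4r)$, then $Q(w_0,r)\subset Q(z,10r)$, and $I(z)\lesssim r^{2\eta}$ by
(\ref{shell}). For all other $z$ we have $I(z)\lesssim r^{2\eta+B}\lambda(z,w_0)^{-B}$. Another
use of (\ref{shell}) gives $\int I\,d\mu\lesssim r^{a+2\eta}$, which is the claim.

By Lemma~\ref{meas}, $\int X^2\,d\tilde\mu\lesssim\|x\|^2$ and $Y^2\tilde\mu$ has growth $a$.
Therefore (\ref{quad}) yields
\begin{align*}
\int(Tc)^2\,d\mu&\lesssim\int XY\,Tc\,d\tilde\mu\\
&\le\left(\int X^2\,d\tilde\mu\right)^{1/2}\left(\int(Tc)^2Y^2\,d\tilde\mu\right)^{1/2}
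\lesssim\|x\|\,\Lambda^{1/2}.
\end{align*}
Take the supremum over $\mu$ and cancel $\Lambda^{1/2}$.
\end{proof}

\section{A formula for derivatives of quotients}

Let $D$ be the generator of the rotations $r_\theta(z)=e^{i\theta}z$, acting on functions and
forms by
$$D\omega=-i\,\frac{d}{d\theta}\Big|_{\theta=0}r_\theta^*\omega.$$
It obeys Leibniz's rule and commutes with $\partial$ and $\db$. For holomorphic $\psi$ we have
$D\psi=R\psi$ and $D\bar\psi=-\overline{R\psi}$.

The formula of \cite[Corollary 6]{CHZ} expresses $D^j(u/f)$ through the derivatives
$D^j(f^lu)$. The following version allows several multipliers, their conjugates, and an
arbitrary outer function. For $\Phi(t)=1/t$ it reduces to that formula.

\begin{prop}
Suppose $\Phi$ is smooth near $\varphi(z)$ and $\Theta$ is a smooth form. At the point $z$,
the form $D^j(\Phi(\varphi)\Theta)$ equals
$$\sum_{|\alpha|+|\alpha'|\le j}
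\frac{\partial^\alpha\db^{\alpha'}\Phi(\varphi(z))}{\alpha!\,\alpha'!}\,
D^j\Big[(\varphi-\varphi(z))^\alpha\,\overline{(\varphi-\varphi(z))^{\alpha'}}\,\Theta\Big].$$
Consequently, if $j\le N$ and the derivatives of $\Phi$ of order at most $j$ are $\lesssim1$
on the range of $\varphi$, then
\begin{equation}
|D^j(\Phi(\varphi)\Theta)|\lesssim\sum_{\psi,\psi'\in\PP}|D^j(\psi\,\overline{\psi'}\,\Theta)|.
\label{chz}
\end{equation}
\label{formula}
\end{prop}

\begin{proof}
Subtract from $\Phi$ its Taylor polynomial of degree $j$ at $\varphi(z)$. The remainder,
composed with $\varphi$, vanishes to order $j+1$ at $z$. So $D^j$ of its product with $\Theta$
is zero at $z$. This proves the formula. Expanding the powers and using $|\varphi|\lesssim1$
gives (\ref{chz}).
\end{proof}

For $0\le r\le N$, say that a form $\omega$ has \emph{type} $r$ if
$$\rho^j|D^j\omega|\lesssim W_{L-r+j},\qquad0\le j\le r.$$
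If $\omega$ is not smooth, the derivatives are distributional, are required to be functions,
and are estimated almost everywhere. A form of type $r$ satisfies $|\omega|\lesssim X$ and
$\rho^r|D^r\omega|\lesssim W_L$.

\begin{cor}
Suppose $p$ satisfies (\ref{p}) and $0\le k\le n$. Let
\begin{equation}
\Omega=b\;\overline{\partial f_{l_1}}\wedge\cdots\wedge\overline{\partial f_{l_k}},\qquad
b=\frac{h^p\,\bar f_{l_0}}{|F|^{2k+2}}\,u.
\label{data}
\end{equation}
\begin{enumerate}
\item[(a)] If $k=0$, then $|\Omega|\lesssim|u|$ and $\rho^N|D^N\Omega|\lesssim W_L$.
\item[(b)] If $k\ge1$, then $\Omega$ has type $r=\min(N,p-2k-1)$.
\item[(c)] If $k=1$, then $|b|\lesssim|u|$ and $|db|\lesssim X$.
\item[(d)] If $k\ge2$, then $|\Omega|\lesssim XY$.
\end{enumerate}
\label{types}
\end{cor}

\begin{proof}
We have $b=\Phi(\varphi)u$, where $\Phi(t_0,t)=t_0^p\,\bar t_{l_0}|t|^{-2k-2}$ is homogeneous
of degree $p-2k-1\ge0$. Since $0<|F|\lesssim1$ and $|h|\le|F|$, the derivatives of $\Phi$ of
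order at most $p-2k-1$ are $\lesssim1$ on the range of $\varphi$.

Let $j\le\min(N,p-2k-1)$ with $j+k>0$. By (\ref{chz}) and Leibniz's rule, $\rho^j|D^j\Omega|$
is dominated by a finite sum of products
$$\nabla_{t_0}(\psi_0u)\prod_{l=1}^{k+1}\nabla_{t_l}\psi_l,\qquad\psi_l\in\PP,\qquad
\sum_{l=0}^{k+1}t_l=j+\frac k2.$$
If $t_0>0$, such a product is $\lesssim W_{j+k/2}$ by parts (a) and (d) of Lemma~\ref{maj}.
If $t_0=0$, then some other $t_l$ is positive. We use $|u|\nabla_{t_l}\psi_l\lesssim W_{t_l}$
and reach the same bound. Thus
$$\rho^j|D^j\Omega|\lesssim W_{j+k/2}.$$

This proves (a), because $p-1\ge N\ge L$. For (b) it remains to see that $r+k/2\ge L$. This is
clear if $r=N$. Otherwise $r+k/2=p-1-3k/2$ is a half-integer, and it exceeds $\beta$ by
(\ref{p}). In (c), the first derivatives of $\Phi$ are bounded because $p\ge4$, so
$$|db|\lesssim|\partial u|+|u||\partial\varphi|\lesssim W_{1/2}\lesssim X.$$
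In (d) we have $|\Omega|\lesssim|u||\partial F|^k\lesssim XY^{k-1}\lesssim XY$.
\end{proof}

\section{The $\db$-equation}

We use the weighted Koppelman formula of Berndtsson and Andersson \cite{BA}, with the
section that occurs in Charpentier's kernels \cite{Ch}. Kernels of this kind also underlie
\cite{CSW}. Put
\begin{align*}
S&=(1-\langle w,z\rangle)\,\bar w\cdot dw-\rho(w)\,\bar z\cdot dw,\\
\Delta&=\lambda^2\delta^2=\rho(w)|z-w|^2+|\langle w,w-z\rangle|^2.
\end{align*}
The contraction of $S$ with $w-z$ is $\Delta$. With suitable constants $c_l$, and with $\db$
acting in both variables, let
$$K=\sum_{l=0}^{n-1}c_l\left(\frac{\rho(w)}{1-\langle z,w\rangle}\right)^{B+N-n+l}
\frac{S\wedge(\db S)^{n-1-l}\wedge(\partial\db\log\rho(w))^l}{\Delta^{n-l}}.$$
Let $K_q$ be the part of $K$ of degree $q$ in $d\bar z$. For a $(0,q+1)$-form $\omega$, set
$\K\omega=\pm\int K_q\wedge\omega$, where the sign depends only on $n$ and $q$. The formula
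states that
\begin{equation}
\omega=\db\K\omega+\K\db\omega,\qquad V=\K\db V+\Pi V
\label{kop}
\end{equation}
for $(0,q+1)$-forms $\omega$ and functions $V$ that are smooth on $\overline{\bn}$. Here
$\Pi$ is the Bergman projection for the measure $\rho^{B+N}d\tau$.

Choose a smooth function $\chi$ with $0\le\chi\le1$ that equals $1$ on $[0,1/4]$ and $0$ on
$[1/2,1]$. Write $\K=\K'+\K''$, where $\K'$ has the kernel $\chi(\delta^2)K$. Both kernels
are invariant under simultaneous rotation of $z$ and $w$, so $\K'$ and $\K''$ commute with $D$.

\begin{lem}
For a $(0,q+1)$-form $\omega$ with $\rho^N|\omega|$ bounded, we have
\begin{align*}
|\K'\omega(z)|&\lesssim\sup\{|\omega(w)|:\delta(z,w)^2\le1/2\},\\
|D^j\K''\omega|&\lesssim\int\lambda^{-j}P_{q/2,B+N}\,|\omega|\,d\tau,\qquad0\le j\le N.
\end{align*}
The identities (\ref{kop}) hold in the sense of distributions whenever $\omega$, $\db\omega$,
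$V$, and $\db V$ are bounded.
\label{kernel}
\end{lem}

\begin{proof}
We have
\begin{align*}
S&=\rho(w)\,(\bar w-\bar z)\cdot dw+\langle w,w-z\rangle\,\bar w\cdot dw,\\
\db_wS&=(1-\langle w,z\rangle)\sum d\bar w_j\wedge dw_j-\db\rho(w)\wedge\bar z\cdot dw,\\
\db_zS&=-(w\cdot d\bar z)\wedge(\bar w\cdot dw)-\rho(w)\sum d\bar z_j\wedge dw_j.
\end{align*}
By (\ref{berg}), with Bergman norms in both variables,
$$|S|\lesssim\rho(w)\lambda\delta,\qquad|\db_wS|\lesssim\rho(w)\lambda,\qquad
|\db_zS|\lesssim\rho(w)\lambda\,(\rho(z)/\lambda)^{1/2}.$$
Since $|\partial\db\log\rho|\lesssim1$, it follows that
\begin{equation}
|K_q|\lesssim P_{q/2,B+N}\,\delta^{1-2n}.
\label{Kq}
\end{equation}
The integral of $\delta^{1-2n}\,d\tau(w)$ over $\{\delta^2\le1/2\}$ is finite, and by M\"obius
invariance it does not depend on $z$. This gives the bound for $\K'$.

Now let $D$ act in $z$, and let $j\ge1$. The formulas above show that
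$$|D^jS|+|D^j\db_wS|\lesssim\rho(w),\qquad D\db_zS=-\db_zS.$$
Moreover, $|D^j\Delta|=|D^j\lambda^2|\lesssim\lambda^{2-j}$ and
$|D^j(1-\langle z,w\rangle)|\le1$. On the support of $1-\chi(\delta^2)$ we have
$\Delta\approx\lambda^2$. There, $j$ derivatives of any factor of the kernel, including the
cutoff, worsen its bound by at most $C\lambda^{-j}$. This gives the bound for $\K''$.

For the last assertion, pull the forms back by $z\mapsto rz$, which does not increase
Bergman norms, and then mollify. By (\ref{Kq}) we may pass to the limit in (\ref{kop}).
\end{proof}

\begin{prop}
Let $\omega$ be a $(0,q+1)$-form.
\begin{enumerate}
\item[(a)] If $\omega$ has type $r$, then so do $f_l\omega$ and $\K'\omega$. Multiplication
by $f_l$ also preserves functions of type $r$.
\item[(b)] If $\omega$ has type $r$, then $\rho^j|D^j\K''\omega|\lesssim W_{L-N+j}$ for
$0\le j\le N$, except possibly when $j=q=0$. In particular, $\K''\omega$ has type $N$ if
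$q\ge1$.
\item[(c)] If $|\omega|\lesssim XY$, then $|\K\omega|\lesssim XY$ for $q\ge1$, and
$|\K\omega|\lesssim X+T(XY)$ for $q=0$.
\end{enumerate}
\label{stable}
\end{prop}

\begin{proof}
The statements about $f_l$ follow from Leibniz's rule and parts (a) and (d) of
Lemma~\ref{maj}. The statement about $\K'$ follows from $D^j\K'=\K'D^j$,
Lemma~\ref{kernel}, and the regularity of $W_t$.

For (b), let $j'=\min(j,r)$ and write $D^j\K''\omega=D^{j-j'}\K''D^{j'}\omega$. Since
$L-r+j'\ge L-N+j$, Lemma~\ref{kernel} gives
$$\rho^j|D^j\K''\omega|\lesssim\int P_{j+q/2,B+N-j'}\,\rho^{j'}|D^{j'}\omega|\,d\tau
\lesssim\int P_{j+q/2,B}\,W_{L-N+j}\,d\tau.$$
As $L\le N$, the function $W_{L-N+j}$ is $(\eta+\kappa j/L)$-regular. By (\ref{slack}) and
$\eta<1/2$, this index is less than $j+q/2$ unless $j=q=0$. Now apply Lemma~\ref{reg}(c).

Part (c) follows from Lemmas~\ref{kernel} and \ref{reg}(c), because $XY$ is $2\eta$-regular,
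$2\eta<1/2$, and $Y\lesssim1$.
\end{proof}

The case $j=q=0$ is the term mentioned in the introduction. By Corollary~\ref{types}(d),
the data of degree at least two are quadratic, so that Proposition~\ref{trace} applies to
them. The data of degree one become quadratic after a paraproduct is subtracted.

\begin{lem}
Suppose $b$ is a smooth function with $|b|\lesssim|u|$ and $|db|\lesssim X$, and let $f=f_l$.
Then there is an antiholomorphic function $V$, with $V$ and $\db V$ bounded, such that
$$\|\bar V\|_\beta\lesssim\|u\|_\beta,\qquad|\,b\,\overline{\partial f}-\db V|\lesssim XY.$$
\label{para}
\end{lem}

\begin{proof}
Define
$$V(z)=\int b(w)\,\rho(w)^N\,\overline{\mathcal Rf(w)}\;\overline{k_w(z)}\,d\tau(w).$$
Since $b\,\overline{\mathcal Rf}$ is bounded, so are $V$ and $\db V$. By
Proposition~\ref{rep}(c) and Lemma~\ref{carl},
$\|\bar V\|_\beta\lesssim\|uy\|\lesssim\|u\|_\beta$. By Proposition~\ref{rep}(a),
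\begin{equation}
|\,b\,\overline{\partial f}-\db V|(z)\lesssim
\int|b(w)-b(z)|\,y(w)\,P_{1/2,B}(z,w)\,d\tau(w).
\label{rem}
\end{equation}

Let $\sigma$ be the involutive automorphism of $\bn$ that exchanges $0$ and $z$, and put
$\xi=\sigma(w)$ and $c=\langle\xi,z\rangle$. The Bergman geodesic from $z$ to $w$ is
$\zeta_t=\sigma(t\xi)$, $0\le t\le1$. The standard identities for $\sigma$ give
$$\frac{\lambda(z,\zeta_t)}{\rho(z)}=\frac1{|1-tc|}\le\frac2{|1-c|},\qquad
\frac{\lambda(z,\zeta_t)}{\rho(\zeta_t)}=\frac{|1-tc|}{\rho(t\xi)}
\le\frac{|1-c|}{\rho(\xi)}+1.$$
So each quotient is at most a constant times its value at $t=1$. By Lemma~\ref{reg}(a),
$X(\zeta_t)\lesssim X(z)/P_{\eta,n}(z,w)$. The length of the geodesic is
$\lesssim(1-\delta^2)^{-\eta}=1/P_{\eta,\eta}(z,w)$. Integrating $db$ along it, we find
$$|b(w)-b(z)|\lesssim X(z)/P_{2\eta,n+\eta}(z,w).$$
Hence the right side of (\ref{rem}) is dominated by
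$X(z)\int P_{1/2-2\eta,\,3n-\eta}\,y\,d\tau$. Since $1/2-2\eta>\eta$,
Lemma~\ref{reg}(b) bounds this by $X(z)Y(z)$.
\end{proof}

\section{Division in $H^2_\beta$}

Here is the first half of Theorem B, with a bound.

\begin{thm}
Suppose $\beta\ge0$ and $p$ satisfies (\ref{p}). There is a constant $C=C(n,\beta,m,p)$ with
the following property. If $h,f_1,\dots,f_m\in\mb$ have norm at most $1$ and $|h|\le|F|$,
then for every $u\in H^2_\beta$ there are $v_1,\dots,v_m\in H^2_\beta$ with
$$\sum f_lv_l=h^pu,\qquad\sum\|v_l\|_\beta^2\le C^2\|u\|_\beta^2.$$
\label{div}
\end{thm}

\begin{proof}
We first keep the assumptions made in Section 3.

\emph{The solution.} Adjoin symbols $e_1,\dots,e_m$ that anticommute with each other and
with the $d\bar z_j$. Let $\K$ and $D$ act on the coefficients $\omega_I$ of
$\sum\omega_I\wedge e_I$. Let $\iota$ be the antiderivation with $\iota e_l=f_l$ and
$\iota\,d\bar z_j=0$, so that $\iota^2=0$ and $\iota\db=-\db\iota$. Put
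$$\gamma=|F|^{-2}\sum\bar f_le_l,\qquad\Omega_k=h^pu\,\gamma\wedge(\db\gamma)^k,\qquad
0\le k\le n.$$
Since $\iota\gamma=1$, we have $\iota\Omega_0=h^pu$ and $\iota\Omega_{k+1}=\db\Omega_k$. Also,
$$\gamma\wedge(\db\gamma)^k=|F|^{-2k-2}\Big(\sum\bar f_le_l\Big)\wedge
\Big(\sum\overline{\partial f_l}\wedge e_l\Big)^k,$$
so the coefficients of $\Omega_k$ are finite linear combinations of the forms (\ref{data}).
Define
$$\omega_n=\Omega_n,\qquad\omega_k=\Omega_k+\iota\K\omega_{k+1}\qquad(0\le k<n).$$
By Corollary~\ref{types}, Proposition~\ref{stable}, and downward induction, for $k\ge1$ the
form $\omega_k$ is a finite sum of forms of various types, and
\begin{equation}
|\omega_k-\Omega_k|\lesssim XY.
\label{err}
\end{equation}
In particular $\omega_k$ is bounded for $k\ge1$. The form $\omega_n$ is $\db$-closed because
of its degree. If $\omega_{k+1}$ is $\db$-closed, then (\ref{kop}) gives
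$$\db\omega_k=\iota\Omega_{k+1}-\iota\omega_{k+1}=0.$$
Hence $v=\omega_0=\sum v_le_l$ is holomorphic, and $\sum f_lv_l=\iota\Omega_0=h^pu$. We have
$$v=\Omega_0+\iota U,\qquad U=\K\omega_1.$$

\emph{The size of $U$.} Apply Lemma~\ref{para} to each term of $\Omega_1$, as
Corollary~\ref{types}(c) permits. With (\ref{err}), this gives an antiholomorphic $V$ such that
$$\|\bar V\|_\beta\lesssim\|u\|_\beta,\qquad|\omega_1-\db V|\lesssim XY.$$
Since $\Pi V=V(0)$, it follows from (\ref{kop}) and Proposition~\ref{stable}(c) that
$$|U|\lesssim|V-V(0)|+X+T(XY).$$
Lemma~\ref{carl}, Lemma~\ref{maj}(c), and Proposition~\ref{trace} handle these three terms
in turn. Since $|\K'\omega_1|\lesssim X$, we obtain
\begin{equation}
\|yU\|+\|y\,\K''\omega_1\|\lesssim\|u\|_\beta.
\label{U}
\end{equation}

\emph{The norm of $v$.} Write $v=\Omega_0+\iota\K'\omega_1+\iota\K''\omega_1$. The first term
satisfies $\rho^N|D^N\Omega_0|\lesssim W_L$. The second is a sum of functions of various
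types, by Proposition~\ref{stable}(a). For the third, Leibniz's rule,
Proposition~\ref{stable}(b), and Lemma~\ref{maj} give
\begin{align*}
\rho^N|D^N\iota\K''\omega_1|&\lesssim y\,|\K''\omega_1|
+\sum_{j=1}^NZ^{\widehat{N-j}}\,W_{L-N+j}\\
&\lesssim y\,|\K''\omega_1|+W_L.
\end{align*}
By (\ref{U}) and Lemma~\ref{maj}(c), we can therefore write $v=\sum_{r=0}^Nv^{(r)}$ so that
$$c=\sum_{r=0}^N\rho^r|D^rv^{(r)}|\quad\hbox{satisfies}\quad\|c\|\lesssim\|u\|_\beta.$$

By Lemma~\ref{kernel}, the functions $v^{(r)}$ have at most logarithmic growth, and their
first $r$ derivatives under $D$ are $O(\rho^{-N})$. So $v=\Pi v$. As $\Pi$ commutes with $D$,
$$\rho^N|R^Nv|\le\sum_{r=0}^N\rho^N|R^{N-r}\Pi D^rv^{(r)}|
\lesssim\int P_{N,B}\,c\,d\tau\lesssim E_\kappa c.$$
By (\ref{Ek}), $\|\rho^NR^Nv\|\lesssim\|u\|_\beta$. Also $\rho^N|v|\lesssim x+y|U|$, so
$|v(0)|\lesssim\|\rho^Nv\|\lesssim\|u\|_\beta$. Now (\ref{norm}) gives
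$\|v\|_\beta\lesssim\|u\|_\beta$.

\emph{The general case.} A dilation $\psi(rz)$ is a Poisson average of rotations of $\psi$.
Dilation thus increases neither multiplier norms nor norms in $H^2_\beta$, and it preserves
the inequality $|h|\le|F|$. Dilate $h$, $F$, and $u$, and adjoin the constant $1-r$ as an
extra generator. The assumptions of Section 3 now hold, with $m+1$ in place of $m$. The
solutions just constructed stay bounded in $H^2_\beta$ as $r\to1$, so they converge weakly,
and hence pointwise, along a subsequence. The term containing the extra generator tends to
zero, and the limits satisfy the required equation and estimate.
\end{proof}

\section{The ideals of $\mb$}

Suppose $\beta\ge(n-1)/2$. Then $H^2_\beta$ has an equivalent norm with reproducing kernel
$$\sum_{k=0}^\infty(k+1)^{n-1-2\beta}\langle z,w\rangle^k.$$
The coefficients are logarithmically convex, so by Kaluza's lemma this is a complete Pick
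kernel; see \cite{AM}. We use two published facts about a space with a normalized complete
Pick kernel.

The first is Leech's theorem \cite{BTV, AM}. If multipliers $g,f_1,\dots,f_m$ satisfy
$M_gM_g^*\le C^2\sum M_{f_l}M_{f_l}^*$, then $g=\sum f_lg_l$ for some multipliers $g_l$ of
norm at most $C$. The second is from \cite{AHMR}. Every function in the space is a quotient
of two multipliers whose denominator is cyclic. Here $u$ is called cyclic if $u\mb$ is dense.

\begin{thm}
Suppose $\beta\ge(n-1)/2$ and $p$ satisfies (\ref{p}). If $h,f_1,\dots,f_m\in\mb$ have norm
at most $1$ and $|h|\le|F|$, then $h^p=\sum f_lg_l$ with $g_l\in\mb$. The norms of the $g_l$
are bounded in terms of $n$, $\beta$, $m$, and $p$.
\label{ideal}
\end{thm}

\begin{proof}
Use the complete Pick norm. For $\xi,u\in H^2_\beta$, Theorem~\ref{div} gives
$$|\langle M_{h^p}^*\xi,u\rangle|=\Big|\sum\langle M_{f_l}^*\xi,v_l\rangle\Big|
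\le C\Big(\sum\|M_{f_l}^*\xi\|_\beta^2\Big)^{1/2}\|u\|_\beta.$$
Thus $M_{h^p}M_{h^p}^*\le C^2\sum M_{f_l}M_{f_l}^*$, and Leech's theorem applies.
\end{proof}

Multiplying $h$ and $F$ by the same small constant removes the restriction on the norms, so
Theorem B is proved. For $\beta=(n-1)/2$ and $n\ge2$, the integer $p=2n+1$ satisfies
(\ref{p}). This proves Theorem A, the case $n=1$ being Wolff's theorem.

\begin{proof}[Proof of Theorem C]
If $h^M$ lies in the ideal, then $|h|^M\le C|F|$. Conversely, suppose this inequality holds.
Since $h$ is bounded, we may take $M$ to be an integer, and Theorem B applied to $h^M/C$
shows that $h^{Mp}$ lies in the ideal. This proves (a).

For (b), write each of $u_0,\dots,u_m$ as a quotient with a cyclic denominator, and let $\psi$
be the product of the denominators. Then $h=\psi u_0$ and $f_l=\psi u_l$ are multipliers with
$|h|\le|F|$. The product of a cyclic multiplier and a cyclic function is cyclic, so $h^p$ is
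cyclic. By Theorem B, $h^p\mb$ is contained in $u_1\mb+\cdots+u_m\mb$, and the latter is
therefore dense.
\end{proof}

We close with the limits of these results. Take $f_l=z_l^n$ for $1\le l\le n$ and
$h=z_1\cdots z_n$. Then $|h|\le|F|$. In every member of the ideal the Taylor coefficient of
$(z_1\cdots z_n)^{n-1}$ is zero, so $h^{n-1}$ is not a member. The least admissible exponent
in Theorem A thus lies between $n$ and $2n+1$, and we do not know its exact value for
$n\ge2$. For $0\le\beta<(n-1)/2$ we have proved only the division theorem in $H^2_\beta$. A
version of Theorem~\ref{ideal} for $\beta=0$ would contain the corona theorem for
$H^\infty(\bn)$, and we make no claim about it.

\end{document}
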